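\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\NN}{\mathrm N}
\newcommand{\LL}{\mathcal L}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Bb}{\overline B}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gb}{\bigskip\noindent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Stochastic sweeping process without admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known well-posedness theorems for stochastic sweeping process by prox-regular sets require an interior cone condition, called admissibility. We determine when it can be removed. For isotropic noise we prove strong existence and pathwise uniqueness with no cone condition, for sets which may expand arbitrarily along a Lipschitz flow. For an autonomous, uniformly elliptic noise, well-posedness from the interior points of every compact prox-regular set holds if and only if the condition number of the covariance is everywhere at most $2$ in dimension two, and equal to $1$ in higher dimensions. For general noise we weaken Hausdorff continuity in time to a one-sided condition.
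\end{abstract}

\subjclass[2020]{34A60, 60H10, 60J55}
\keywords{Sweeping process; reflected diffusions; prox-regular sets; cusps}
\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the differential inclusion
\begin{equation}\label{sto}
\left\{\begin{array}{l}
dX_t+\NN(C(t),X_t)\ni f(t,X_t)\,dt+\sigma(t,X_t)\,dB_t\\[3pt]
X_t\in C(t),\qquad X_0=u_0,
\end{array}\right.
\end{equation}
on $\I=[0,T]$, where the sets $C(t)\subset\R^d$ are uniformly prox-regular and $\NN$ is the proximal normal cone. When $\sigma=0$ and the motion is absolutely continuous, no other geometric assumption is needed. In the presence of noise, the available theorems also require an interior cone condition. Our aim is to find out when this second assumption is really necessary. We start with the earlier results.

\gb{\bf Sweeping process}

The deterministic problem goes back to J.J.~Moreau \cite{Mo} for convex sets. J.F.~Edmond and L.~Thibault \cite{ET} solved it for prox-regular sets with an absolutely continuous motion and a perturbation $f$. Rougher motions can be handled under an interior condition. See M.D.P.~Monteiro Marques \cite{MM} for lower semicontinuous convex sets, G.~Colombo and M.D.P.~Monteiro Marques \cite{CM} for continuous prox-regular sets, and V.~Recupero and F.~Stra \cite{RS} for continuity with respect to the excess.

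\gb{\bf Reflected Brownian motion}

For a constant set, \eqref{sto} was solved by H.~Tanaka \cite{Ta} in the convex case, and by P.L.~Lions and A.S.~Sznitman \cite{LS} and Y.~Saisho \cite{Sa} for prox-regular sets with a uniform cone condition. This condition excludes cusps, at which the reflection term may have infinite variation. Particular cusps and pinched intervals are studied in \cite{DT,FT,BKR}. C.~Costantini and T.G.~Kurtz \cite{CK} treat planar cusps under a condition on the directions of reflection which excludes normal reflection.

Symmetric reflected diffusions in a fixed domain can also be constructed by Dirichlet forms or by gradient approximations. They are semimartingales when the boundary has finite Minkowski content; see Z.-Q.~Chen \cite{Ch} and \'E.~Pardoux and R.J.~Williams \cite{PW}. Their reflection is conormal, so this theory concerns \eqref{sto} in general sets only when the noise is isotropic.

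\gb{\bf Stochastic sweeping process}

F.~Bernicot and J.~Venel \cite{BV} proved that \eqref{sto} is well-posed when $C$ is admissible (a uniform cone condition) and absolutely continuous. Under a further ``regularity'' assumption they obtained a solution in $L^4(\Omega,L^\infty(\I))$. The most general result we know of is due to J.G.~Garrido, N.~Kazi-Tani and E.~Vilches \cite{GKV}. They replace absolute continuity by Hausdorff continuity and keep a uniform interior cone condition.

\gb{\bf Framework and main results}

Let $B$ be an $\R^m$-valued Brownian motion for a filtration $(\mathcal F_t)$ satisfying the usual conditions. Throughout, $f:\I\times\R^d\to\R^d$ and $\sigma:\I\times\R^d\to\R^{d\times m}$ are Borel, bounded, and Lipschitz in $x$ uniformly in $t$. We put $a=\sigma\sigma^{\mathsf T}$. Solutions are understood as in \cite{BV}; see Definition \ref{def:sol}. Our standing assumption is the following.

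\begin{itemize}
\item[(H)] The sets $C(t)$ are nonempty, closed and $\eta$-prox-regular. The map $C$ is lower semicontinuous, that is, $t\mapsto d_{C(t)}(y)$ is upper semicontinuous for each $y$. Its graph is closed from the left: if $t_j\uparrow t$ and $C(t_j)\ni x_j\to x$, then $x\in C(t)$.
\end{itemize}

This allows sudden enlargements of the set. We call a point $x$ of a set $C$ \emph{pinched} if $\NN(C,x)$ contains a line. For unbounded sets, our first theorem also needs a condition at infinity, which holds trivially when $\bigcup_tC(t)$ is bounded.

\begin{itemize}
\item[(U)] There are $r,\tau>0$ and an unbounded set $\mathcal R\subset[0,\infty)$ such that, whenever $x\in C(s)$ and $|x|\in\mathcal R$, some $z$ satisfies $|x-z|^2\le\eta r/2$ and $\Bb(z,r)\subset C(t)$ for all $t\in[s,s+\tau]\cap\I$.
\end{itemize}

\begin{thm}\label{thm:A}
Assume {\rm(H)}.
\begin{enumerate}
\item[(i)] Pathwise uniqueness holds for \eqref{sto}.
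\item[(ii)] If no $C(t)$ has a pinched point and {\rm(U)} holds, then \eqref{sto} has a solution for every $u_0\in C(0)$. If $\mathcal R=[0,\infty)$, it belongs to $L^p(\Omega,L^\infty(\I))$ for all $p<\infty$.
\item[(iii)] If $C$ is Lipschitz for the Hausdorff distance and $a$ is uniformly elliptic, then almost surely a solution visits no pinched point during $[0,T)$. In particular, no solution starts from a pinched point.
\end{enumerate}
\end{thm}

The moving sets of \cite{BV,GKV} satisfy the assumptions of (ii) with $\mathcal R=[0,\infty)$; see Section \ref{sec:ex}. By (iii), pinched points must be excluded as initial data. The real question is whether they must be excluded from the set. Our main results answer this. Since a set which collapses can force the process into a pinched point (see again Section \ref{sec:ex}), we restrict the way in which $C$ shrinks.

\begin{itemize}
\item[(F)] There is a bounded Borel field $b:\I\times\R^d\to\R^d$, $\Lambda$-Lipschitz in $x$, whose flow satisfies $\Phi_{s,t}(C(s))\subset C(t)$ for $s\le t$.
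\end{itemize}

Constant sets and increasing sets satisfy (F) with $b=0$.

\begin{thm}\label{thm:B}
Assume {\rm(H)} and {\rm(F)}, and let $a(t,x)=\lambda(t,x)\Id$ with $\inf\lambda>0$. Then \eqref{sto} has a unique solution for every $u_0\in C(0)$ which is not pinched, in particular for every interior point.
\end{thm}

Here the sets may be unbounded and may have any number of cusps or lower-dimensional parts. The last theorem identifies the noises for which such a statement is true. We call a nonnegative symmetric $d\times d$ matrix \emph{balanced} if its extreme eigenvalues satisfy
\[
\lambda_{\max}\le2\lambda_{\min}\quad\text{when }d=2,\qquad\qquad
\lambda_{\max}=\lambda_{\min}\quad\text{when }d\ge3.
\]

\begin{thm}\label{thm:C}
Let $d\ge2$, let $\sigma=\sigma(x)$, and consider constant sets $C$.
\begin{enumerate}
\item[(i)] Suppose that $a$ is uniformly elliptic and balanced at every point. Then, for every compact uniformly prox-regular set $C$, \eqref{sto} has a solution if and only if $u_0$ is not pinched.
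\item[(ii)] Suppose that $a$ is not balanced at some point. Then there is a compact uniformly prox-regular set $C$, equal to the closure of its interior, such that \eqref{sto} has no solution for any $u_0\in C$.
\end{enumerate}
\end{thm}

The non-existence statements hold on every filtered probability space, so they also rule out weak solutions.

Section \ref{sec:pre} contains the geometric tools, and Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:wp}, \ref{sec:iso} and \ref{sec:aniso}. We construct solutions by penalization, as in \cite{LS,ST}. For Theorem \ref{thm:B} we take from \cite{ST,Ch,PW} the use of a symmetrizing measure and the idea of bounding the reflection by the area of the boundary. We adapt them to moving sets and to boundary initial data. For Theorem \ref{thm:C} we use the principle that a reflected diffusion in a thin horn behaves like a Bessel process, which is known for unbounded horns \cite{Pi,BMW}. The additional ingredients are a twisted horn for $d\ge3$ and a Lyapunov function for an arbitrary planar cusp. Examples are given in Section \ref{sec:ex}.

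\section{Preliminaries about prox-regular sets and pinched points}\label{sec:pre}

We write $d_C$ for the distance to a closed set $C$ and $\Bb(z,r)$ for closed balls. The letter $c$ denotes positive constants which may change from line to line, and $A\lesssim A'$ means $A\le cA'$.

\begin{df}
For $x\in C$, the cone $\NN(C,x)$ consists of the vectors $v$ such that, for some $c$, $\la v,y-x\ra\le c|y-x|^2$ for all $y\in C$. The set $C$ is \emph{$\eta$-prox-regular} if one can always take $c=|v|/(2\eta)$. Equivalently, $d_C(x+\rho n)=\rho$ for all unit $n\in\NN(C,x)$ and $0\le\rho\le\eta$.
\end{df}

\begin{rem}\label{rem:seg}
Let $C$ be closed and $x,y\in C$. If $d_C(x+t(y-x))\le ct|y-x|^2$ for $t\in[0,1]$, then $\la v,y-x\ra\le c|v||y-x|^2$ for all $v\in\NN(C,x)$. To see this, test $v$ against a point of $C$ nearest to $x+t(y-x)$, divide by $t$ and let $t\to0$.
\end{rem}

In the rest of this section $C$ is $\eta$-prox-regular. By \cite[Theorem 4.8]{Fe}, for $\rho<\eta$ the projection $P_C$ is single-valued and $\eta/(\eta-\rho)$-Lipschitz on $\{d_C\le\rho\}$, and there $\nabla d_C^2(x)=2(x-P_Cx)$.

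If $d_C(x)\le\eta/2$, a \emph{normal direction at $x$} is a unit vector $n\in\NN(C,P_Cx)$ with $x=P_Cx+d_C(x)n$. The point $x$ may or may not belong to $C$.

\begin{lem}\label{lem:geo}
Let $n$ be a normal direction at $x$. Then
\begin{equation}\label{N1}
\la y-x,n\ra\le\frac{|y-x|^2}{\eta}+2d_C(y)\qquad\text{for all }y\in\R^d,
\end{equation}
\begin{equation}\label{N2}
\la x-z,n\ra\ge\frac r2\qquad\text{if }\Bb(z,r)\subset C\text{ and }|x-z|^2\le\eta r.
\end{equation}
Moreover, if $0<\delta\le\eta/2$ and $d_C\le\delta$ on $\Bb(z,r+\delta)$, then $\Bb(z,r)\subset C$.
\end{lem}

\begin{proof}
Put $l=\eta-d_C(x)\in[\eta/2,\eta]$ and $o=x+ln$, so that $d_C(o)=\eta$. We have
\[
2l\la y-x,n\ra\le|y-x|^2+\eta^2-|y-o|^2 .
\]
Since $|y-o|\ge\eta-d_C(y)$, we have $|y-o|^2\ge\eta^2-2\eta d_C(y)$, which gives \eqref{N1}. For $y=z$ we have $|z-o|\ge\eta+r$, which gives \eqref{N2}. Finally, if $y\in\Bb(z,r)\setminus C$ has normal direction $n$, then $d_C(y+\delta n)=d_C(y)+\delta>\delta$. This proves the last assertion.
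\end{proof}

Under (H), the last assertion shows that interior balls persist:
\begin{equation}\label{persist}
\Bb(z,r)\subset C(t_0),\ r'<r\quad\Longrightarrow\quad\Bb(z,r')\subset C(t)\ \text{ for $t$ near $t_0$}.
\end{equation}
Indeed, the $1$-Lipschitz functions $d_{C(t)}$ tend to $0$ on $\Bb(z,r)$ pointwise, hence uniformly.

\begin{lem}\label{lem:pinch}
A point $x\in C$ is not pinched if and only if there is a ball $\Bb(z,r)\subset C$ with $|x-z|^2<\eta r$. In particular, the vertex of a truncated open cone contained in $C$ is not pinched.
\end{lem}

\begin{proof}
Such a ball excludes opposite unit normals, by \eqref{N2}. Conversely, suppose that the closed convex cone $\NN(C,x)$ contains no line. Then there are a unit vector $e$ and $\alpha\in(0,1)$ with $\la e,v\ra\le-2\alpha|v|$ on this cone. It suffices to show that $\Bb(x+le,\alpha l)\subset C$ for all small $l$.

Otherwise there are $l_j\to0$ and $y_j\in\Bb(x+l_je,\alpha l_j)\setminus C$ whose normal directions $n_j$ converge. Passing to the limit in \eqref{N1}, their limit belongs to $\NN(C,x)$. Using \eqref{N1} again,
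\[
l_j(\alpha-o(1))\le\la x-y_j,n_j\ra\le4l_j^2/\eta,
\]
which is impossible.
\end{proof}

The next bound does not depend on any cone condition.

\begin{lem}\label{lem:area}
Let $\chi:[0,\infty)\to[0,1]$ be $C^1$, nonincreasing, and constant on $[\eta/2,\infty)$. Then
\[
\int_{\R^d\setminus C}|\chi'(d_C(x))|\,e^{-|x|}\,dx\le c(d,\eta).
\]
\end{lem}

\begin{proof}
Put $S(\rho)=\int_{\{d_C=\rho\}}e^{-|x|}d\mathcal H^{d-1}$. Let $0<\rho\le\eta/2\le\rho'\le3\eta/4$. The map $x\mapsto(1-\rho/\rho')P_Cx+(\rho/\rho')x$ sends $\{d_C=\rho'\}$ onto $\{d_C=\rho\}$. It is $4$-Lipschitz and moves points by at most $\eta$. Hence $S(\rho)\le4^{d-1}e^\eta S(\rho')$. Averaging over $\rho'$ and using the coarea formula gives $S(\rho)\le4^de^\eta\eta^{-1}\int_{\R^d} e^{-|x|}dx$. The integral in the statement equals $\int_0^{\eta/2}|\chi'|S\,d\rho$, and $\int|\chi'|\le1$.
\end{proof}

\section{Well-posedness results for a general noise}\label{sec:wp}

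In this section we assume (H).

\subsection{The deterministic Skorohod problem and its penalization}

Fix $\eta_0\in(0,\eta/2)$. We write $|k|(t)$ for the variation of $k$ on $[0,t]$.

\begin{df}
A \emph{reflected pair} with input $h$ is a pair $(x,k)$ of continuous functions such that $x+k=h$, $k(0)=0$, $k$ has bounded variation, and $\frac{dk}{d|k|}(t)$ is a normal direction to $C(t)$ at $x(t)$ for $d|k|$-almost every $t$. It \emph{solves the Skorohod problem} if $x(t)\in C(t)$ for all $t$. It is \emph{$\mu$-penalized} if
\[
d|k|\ge\mu\,d_{C(t)}(x(t))\,\mathbf 1_{\{d_{C(t)}(x(t))\le\eta_0\}}\,dt .
\]
\end{df}

Two solutions with the same input satisfy $d|x-x'|^2\le\frac2\eta|x-x'|^2d(|k|+|k'|)$ by \eqref{N1}, so they coincide by Gronwall's lemma. The following estimates are variants of classical ones \cite{LS,Sa,CM}.

\begin{lem}\label{lem:osc}
Let $(x,k)$ be a reflected pair and $s\le t$. Put $\omega=\sup_{[s,t]}|h-h(s)|$ and $v=|k|(t)-|k|(s)$.
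\begin{enumerate}
\item[(a)] For $y\in\R^d$ and $\delta=\sup_{u\in[s,t]}d_{C(u)}(y)$,
\[
\sup_{[s,t]}|x-y|\le\omega+e^{2v/\eta}\Big(|x(s)-y|^2+v\big(4\delta+2\omega+4\omega^2/\eta\big)\Big)^{1/2}.
\]
\item[(b)] If $\Bb(z,r)\subset C(u)$ for $u\in[s,t]$, $\omega\le r/4$ and $|x(s)-z|+\omega<\sqrt{\eta r}$, then $v\le2\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w=x-y-(h-h(s))$, so that $d|w|^2=-2\la w,dk\ra$. By \eqref{N1},
\[
d|w|^2\le\big(4|w|^2/\eta+4\omega^2/\eta+4\delta+2\omega\big)\,d|k|,
\]
and Gronwall's lemma gives (a). For (b), take $y=z$. As long as $|x-z|^2\le\eta r$, \eqref{N2} gives $d|w|^2\le-\frac r2d|k|$, and therefore $|x-z|\le|w(s)|+\omega<\sqrt{\eta r}$. By continuity this holds on all of $[s,t]$. Hence $v\le2|w(s)|^2/r\le2\eta$.
\end{proof}

\begin{prop}\label{prop:det}
Let $(x_j,k_j)$ be $\mu_j$-penalized pairs with $\mu_j\to\infty$. Suppose that their inputs $h_j$ converge uniformly to $h$ and that $h_j(0)=u_0\in C(0)$.
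\begin{enumerate}
\item[(a)] If $\sup_j|k_j|(T')<\infty$ for some $T'\le T$, then $(x_j,k_j)$ converges uniformly on $[0,T']$ to a solution of the Skorohod problem with input $h$.
\item[(b)] If no $C(t)$ has a pinched point and {\rm(U)} holds, then $\sup_j|k_j|(T)<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf First step:} Convergence in (a).

By uniqueness we may pass to subsequences. By Helly's theorem, $k_j\to k$ pointwise on $[0,T']$, where $k$ has bounded variation. Put $x=h-k$ and $x(0^-)=u_0$. Call $t$ \emph{good} if $x(t^-)\in C(t)$. At a good time, Lemma \ref{lem:osc}(a) with $y=x(t^-)$ and the lower semicontinuity of $C$ give
\begin{equation}\label{equi}
\lim_{\eps\to0}\ \limsup_{j\to\infty}\ \sup_{u\in[0,T'],\,|u-t|\le\eps}|x_j(u)-x(t^-)|=0 .
\end{equation}
In particular $x(t)=x(t^-)\in C(t)$.

Suppose that some times are not good, and let $t_1$ be their infimum. Since the graph is closed from the left, $t_1$ is good, and so $t_1<T'$. By \eqref{equi} and lower semicontinuity, there is $\eps>0$ such that $d_{C(u)}(x_j(u))\le\eta_0$ on $[t_1,t_1+\eps]$ for large $j$. Then
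\[
\int_{t_1}^{t_1+\eps}d_{C(u)}(x_j(u))\,du\le|k_j|(T')/\mu_j\to0 .
\]
Thus $x(u)\in C(u)$ for almost every $u$ in this interval. By closedness from the left, all times of the interval are good, a contradiction. So \eqref{equi} holds at every $t$. It follows that $x$ is continuous, $x(t)\in C(t)$, and $x_j\to x$ uniformly.

{\bf Second step:} Identification of the limit.

We may assume that $d|k_j|$ converges weakly to a measure $\nu$. Then $dk_j\to dk$ weakly and $dk=\xi\,d\nu$ with $|\xi|\le1$. For $y\in\mathbb Q^d$ and continuous $\varphi\ge0$, \eqref{N1} gives
\[
\int\varphi\,\la y-x_j,dk_j\ra\le\int\varphi\,\big(|y-x_j|^2/\eta+2d_{C(t)}(y)\big)\,d|k_j| .
\]
This inequality passes to the limit, because $t\mapsto d_{C(t)}(y)$ is bounded and upper semicontinuous. Hence, for $\nu$-almost every $t$,
\[
\la y-x(t),\xi(t)\ra\le|y-x(t)|^2/\eta+2d_{C(t)}(y)
\]
for all $y\in\mathbb Q^d$, and then for all $y\in\R^d$. So $\xi(t)\in\NN(C(t),x(t))$, which proves (a).

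{\bf Third step:} Proof of (b).

Let $J=\{t:\sup_j|k_j|(t)<\infty\}$ and $t^*=\sup J$. By (a), $x_j$ converges on $J$ to a continuous solution $x$. We claim that there are $r,\tau>0$, $\kappa<1$, and times $s\in J$ arbitrarily close to $t^*$, each with a point $z$ such that
\[
|x(s)-z|\le\kappa\sqrt{\eta r},\qquad\Bb(z,r)\subset C(u)\quad\text{for }u\in[s,s+\tau]\cap\I .
\]
If $|x(s)|\to\infty$ as $s\uparrow t^*$, this follows from (U), choosing $s$ with $|x(s)|\in\mathcal R$. Otherwise $x(s)$ has a cluster point $y\in C(t^*)$ as $s\uparrow t^*$; if $t^*=0$, take $s=0$ and $y=u_0$. The claim then follows from Lemma \ref{lem:pinch} at $y$ and from \eqref{persist}.

Decrease $\tau$ so that, on intervals of length $\tau$, the $h_j$ oscillate by less than $\min(r/4,(1-\kappa)\sqrt{\eta r}/2)$. Choose $s>t^*-\tau$. For large $j$, Lemma \ref{lem:osc}(b) bounds the variation of $k_j$ on $[s,s+\tau]\cap\I$ by $2\eta$. Hence $\min(s+\tau,T)\in J$, which forces $T\in J$.
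\end{proof}

\subsection{Existence and uniqueness with a stochastic perturbation}

\begin{df}\label{def:sol}
A continuous adapted process $X$ is a \emph{solution} of \eqref{sto} if there is a continuous adapted process $K$ such that, almost surely, $(X,K)$ solves the Skorohod problem with input
\[
H_t=u_0+\int_0^tf(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dB_s .
\]
\end{df}

Let $\Lambda\ge0$, and let $\lambda(t,x)$ be Borel, bounded, Lipschitz in $x$ uniformly in $t$, with $\inf\lambda>0$. For Theorem \ref{thm:A} one may take $\Lambda=0$ and $\lambda=1$. Put $\eta_0=e^{-\Lambda T}\eta/4$. Choose a smooth nondecreasing function $\psi$ on $[0,\infty)$ which equals $\rho^2$ for $\rho\le\eta_0$ and is constant for $\rho\ge2\eta_0$. For $\mu\in\mathbb N$, define
\[
V_\mu(t,x)=\mu\,\psi\big(e^{-\Lambda t}d_{C(t)}(x)\big).
\]
The spatial gradient $\nabla V_\mu$ is Borel, bounded and Lipschitz in $x$, and it vanishes where $d_{C(t)}\ge\eta/2$. So the It\^o equation
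\begin{equation}\label{pen}
dX^\mu_t=f(t,X^\mu_t)\,dt+\sigma(t,X^\mu_t)\,dB_t-dK^\mu_t,\qquad
dK^\mu_t=\tfrac12(\lambda\nabla V_\mu)(t,X^\mu_t)\,dt,
\end{equation}
with $X_0^\mu=u_0$ and $K_0^\mu=0$, has a unique strong solution. The pair $(X^\mu,K^\mu)$ is $c\mu$-penalized, with $c=e^{-2\Lambda T}\inf\lambda$. Since $f$ and $\sigma$ are bounded, the inputs $H^\mu=X^\mu+K^\mu$ are tight in $C^0(\I,\R^d)$, and their supremum norms are bounded in $L^2$.

\begin{prop}\label{prop:crit}
Two solutions of \eqref{sto} up to a stopping time coincide up to that time. If the sequence $(|K^\mu|_T)_\mu$ is tight, then $X^\mu$ converges uniformly in probability to a solution of \eqref{sto}.
\end{prop}

\begin{proof}
Let $(X,K)$ and $(X',K')$ be two solutions of \eqref{sto}, or two of the pairs \eqref{pen}. Put $Z=X-X'$, $A=|K|+|K'|$, $\theta=T\wedge\inf\{t:A_t\ge M\}$, and
\[
\Delta=\sup_{t\le\theta}\big(d_{C(t)}(X_t)+d_{C(t)}(X'_t)\big).
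\]
By \eqref{N1}, $-2\la Z,dK-dK'\ra\le(2|Z|^2/\eta+4\Delta)\,dA$ on $[0,\theta]$. For every stopping time $\vartheta\le\theta$, It\^o's formula therefore gives
\[
\E\big[e^{-2A_\vartheta/\eta}|Z_\vartheta|^2\big]\le c\,\E\int_0^\vartheta e^{-2A_t/\eta}|Z_t|^2dt+4M\,\E\Delta .
\]
We use this first with $\vartheta=t\wedge\theta$ and Gronwall's lemma, and then with $\vartheta=\theta\wedge\inf\{t:|Z_t|\ge\delta\}$. We obtain
\begin{equation}\label{cauchy}
\PP\Big(\sup_\I|Z|>\delta\Big)\le\PP(A_T\ge M)+c_M\delta^{-2}\,\E\Delta .
\end{equation}
For solutions $\Delta=0$, which proves uniqueness. The same argument applies up to a stopping time.

Now assume tightness. By Proposition \ref{prop:det}(a), $\sup_td_{C(t)}(x(t))\to0$ as $\mu\to\infty$, uniformly over $\mu$-penalized pairs with bounded $|k|(T)$ and with inputs in a compact set of paths starting at $u_0$. Hence $\sup_td_{C(t)}(X_t^\mu)\to0$ in probability. For fixed $M$, the variable $\Delta$ associated with $(X^\mu,X^{\mu'})$ is bounded in $L^2$, since $|X^\mu|\le|H^\mu|+M$ on $[0,\theta]$ and $\sup_td_{C(t)}(0)<\infty$. So $\E\Delta\to0$ as $\mu,\mu'\to\infty$.

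By \eqref{cauchy}, $X^\mu$ converges uniformly in probability to a continuous adapted process $X$, and then $H^\mu$ converges to the corresponding $H$. Along a subsequence both convergences are almost sure. By tightness and Fatou's lemma, $\liminf|K^\mu|_T<\infty$ almost surely along this subsequence. We conclude by applying Proposition \ref{prop:det}(a) to each path, along a further subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}{\rm(i)} and {\rm(ii)}]
Part (i) is contained in Proposition \ref{prop:crit}. Under the assumptions of (ii), Proposition \ref{prop:det}(b) shows that $|k|(T)$ is bounded uniformly over $\mu$-penalized pairs with $\mu$ large and with inputs in a compact set of paths starting at $u_0$. So $(|K^\mu|_T)$ is tight, and a solution exists.

If $\mathcal R=[0,\infty)$, Lemma \ref{lem:osc}(b) gives $\omega_0>0$ such that $K$ has variation at most $2\eta$ on every interval of length at most $\tau$ where $H$ oscillates by at most $\omega_0$. Thus $|K|_T\lesssim1+[H]_{1/3}^3$, where $[H]_{1/3}$ is the H\"older seminorm. By Kolmogorov's criterion this seminorm has moments of all orders. Hence so does $\sup_\I|X|$.
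\end{proof}

\subsection{Solutions avoid pinched points}

\begin{prop}\label{prop:nec}
Let $C$ be Lipschitz for the Hausdorff distance, let $X$ be a solution, and let $\theta$ be a stopping time. Suppose that there are $c_0>0$ and an $\mathcal F_\theta$-measurable unit vector $e$ such that, on $\{\theta<T\}$,
\[
\pm e\in\NN(C(\theta),X_\theta)\qquad\text{and}\qquad\la a(t,X_t)e,e\ra\ge c_0\quad\text{for }t\in[\theta,T] .
\]
Then $\PP(\theta<T)=0$.
\end{prop}

\begin{proof}
Suppose not, and work conditionally on $\{\theta<T\}$ with the filtration $(\mathcal F_{\theta+t})$. Let $L$ be the Lipschitz constant of $C$. Put
\[
\zeta=(T-\theta)\wedge\inf\{t:|K|_{\theta+t}-|K|_\theta\ge1\}>0,\qquad
Z_t=X_{\theta+t\wedge\zeta}-X_\theta,\qquad Y_t=\la Z_t,e\ra .
\]
By \eqref{N1} with $y=X_\theta$, we have $-\la Z_t,dK\ra\le(|Z_t|^2/\eta+2Lt)\,d|K|$ before $\zeta$. The weighted It\^o formula of the previous proof then gives $\E|Z_t|^2\le ct$ for $t\le T$. Next, \eqref{N1} at $X_\theta$ with $n=\pm e$ gives $|Y_t|\le|Z_t|^2/\eta+2Lt$. Hence $\E|Y_t|\le c_1t$, and there is $t_1>0$ such that
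\[
\PP\big(t<\zeta,\ |Y_t|\le4c_1t\big)\ge\tfrac12\qquad\text{for }0<t\le t_1 .
\]
Let $\varphi(t,y)=(y^2+(t+\eps)^2)^{1/2}$. Then $\partial_t\varphi\ge0$, $|\partial_y\varphi|\le1$ and $\partial_y^2\varphi\ge0$. Moreover $\partial_y^2\varphi\ge c/(t+\eps)$ when $|y|\le4c_1t$. It\^o's formula gives
\[
(c_1+1)t_1+\eps\ \ge\ \E\,\varphi(t_1\wedge\zeta,Y_{t_1})\ \ge\ -T\|f\|_\infty-1+c\int_0^{t_1}\frac{dt}{t+\eps}.
\]
This fails for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}{\rm(iii)}]
By \eqref{N1}, a unit vector $e$ satisfies $\pm e\in\NN(C(t),x)$ if and only if $x\in C(t)$ and $|\la y-x,e\ra|\le|y-x|^2/\eta+2d_{C(t)}(y)$ for all $y$. The set of such triples $(t,x,e)$ is closed. So the set $\{(t,x):x\text{ is pinched in }C(t)\}$ is closed, and on it $e$ can be chosen as a Borel function of $(t,x)$. Apply Proposition \ref{prop:nec} to the first time at which $(t,X_t)$ belongs to this set.
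\end{proof}

\section{Well-posedness without admissibility for an isotropic noise}\label{sec:iso}

We work under the assumptions of Theorem \ref{thm:B}. We use \eqref{pen} with the constant $\Lambda$ of (F) and the function $\lambda$ for which $a=\lambda\Id$. For $M>0$, let $q(t,x)=q_{\mu,M}(t,x)$ be the probability that $K^\mu$ has variation greater than $M$ on $[t,T]$ when \eqref{pen} is started from $x$ at time $t$.

\begin{prop}\label{prop:avg}
There is a constant $c$, independent of $\mu$ and $M$, such that
\[
\int_\I\int_{\R^d}q(t,x)^2\,e^{-V_\mu(t,x)-|x|}\,dx\,dt\le\frac cM .
\]
\end{prop}

We first deduce the theorem. We use Krylov's estimate \cite[Chapter 2, \S2]{Kr} in the following form. Let $Y$ be an It\^o process in $\R^d$ with drift $\beta_t$ and a bounded, uniformly elliptic diffusion matrix. Let $\theta\le T$ be a stopping time with $\int_0^\theta|\beta_t|dt\le M_0$. Then
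\begin{equation}\label{krylov}
\E\int_0^\theta g(t,Y_t)\,dt\le c\,\|g\|_{L^{d+1}(\I\times\R^d)}
\end{equation}
for all Borel $g\ge0$, where $c$ depends only on $d$, $T$, $M_0$ and the ellipticity bounds.

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:crit}, it suffices to show that $(|K^\mu|_T)$ is tight. By Lemma \ref{lem:pinch} and \eqref{persist}, some ball $\Bb(z,r)$ with $|u_0-z|^2<\eta r$ lies in $C(t)$ for all small $t$. Put
\[
\theta_\mu=t_1\wedge\inf\{t:|H_t^\mu-u_0|\ge\omega\}.
\]
By the two parts of Lemma \ref{lem:osc}, we can choose $t_1,\omega>0$, independently of $\mu$, so that
\[
|K^\mu|_{\theta_\mu}\le2\eta\qquad\text{and}\qquad|X^\mu_t-u_0|+d_{C(t)}(u_0)\le\eta_0\quad\text{for }t\le\theta_\mu .
\]
Let $\delta<t_1$. We apply the Markov property at time $t$ and average over $t\in[0,\delta]$:
\[
\PP\big(|K^\mu|_T>2\eta+M\big)\le\PP(\theta_\mu\le\delta)+\frac1\delta\,\E\int_0^{\theta_\mu}q(t,X^\mu_t)\,dt .
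\]
If $t\le\theta_\mu$ and $V_\mu(t,X_t^\mu)>1$, then $\mu^{-1/2}\le d_{C(t)}(X_t^\mu)\le\eta_0$, so $|K^\mu|$ grows at rate at least $c\sqrt\mu$. These times therefore have total length $O(\mu^{-1/2})$.

For the other times we apply \eqref{krylov} to $g=q\mathbf 1_{\{V_\mu\le1,\ |x-u_0|\le\eta_0\}}$. Since $q^{d+1}\le q^2$, Proposition \ref{prop:avg} gives $\|g\|_{d+1}^{d+1}\le c/M$. Altogether,
\[
\PP\big(|K^\mu|_T>2\eta+M\big)\le\PP(\theta_\mu\le\delta)+\frac c\delta\big(\mu^{-1/2}+M^{-1/(d+1)}\big).
\]
Finally $\sup_\mu\PP(\theta_\mu\le\delta)\to0$ as $\delta\to0$, because $f$ and $\sigma$ are bounded. This proves tightness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:avg}]
Fix $\mu$ and write $V=V_\mu$. Constants denoted by $c$ do not depend on $\mu$, on $M$, or on the parameter $\delta$ below. The law of $X^\mu$ depends on $\sigma$ only through $a$, so we may take $\sigma=\sqrt\lambda\,\Id$.

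{\bf First step:} Regularization.

By (F), $d_{C(t)}(\Phi_{s,t}x)\le e^{\Lambda(t-s)}d_{C(s)}(x)$. So $V$ is nonincreasing along the flow of $b$. This remains true on $\R\times\R^d$ if, outside $\I$, we extend $b$ by $0$ and $V,\lambda$ by their values at the nearest endpoint. Thus
\[
V(t+\eps,x)-V(t,x)+\Big\la\nabla V(t+\eps,x),\int_t^{t+\eps}b(s,x)\,ds\Big\ra\le O(\eps^2).
\]
Dividing by $\eps$ and letting $\eps\to0$, we get $\partial_tV+b\cdot\nabla V\le0$ in the sense of distributions.

Let a superscript $\delta$ denote mollification in $(t,x)$ at scale $\delta$. Then
\[
\partial_tV^\delta+b^\delta\cdot\nabla V^\delta\le r_\delta:=b^\delta\cdot\nabla V^\delta-(b\cdot\nabla V)^\delta .
\]
The functions $r_\delta$ are bounded uniformly in $\delta$ and tend to $0$ almost everywhere.

{\bf Second step:} An estimate for a modified drift.

Put $\la x\ra=(1+|x|^2)^{1/2}$, $W=V^\delta+\la x\ra$, $G=(1+|\nabla V^\delta|^2)^{1/2}$, and
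\[
\mathcal Au=\tfrac12e^W\dv\big(\lambda^\delta e^{-W}\nabla u\big)+b^\delta\cdot\nabla u
=\tfrac12\lambda^\delta\Delta u+\big(g_\delta-\tfrac12\lambda^\delta\nabla V^\delta\big)\cdot\nabla u .
\]
Here $g_\delta=b^\delta+\frac12\nabla\lambda^\delta-\frac12\lambda^\delta\nabla\la x\ra$ satisfies $|g_\delta|\le c$. Let $\mathbb Q^\delta_{t,x}$ be the law of the diffusion $Y$ with generator $\mathcal A$ started from $(t,x)$, and let $u(t,x)$ be the expectation of $\int_t^TG(s,Y_s)ds$ under this law.

All coefficients are smooth and bounded, with bounded derivatives. So $u$ has the same properties and solves $\partial_tu+\mathcal Au=-G$, $u(T,\cdot)=0$. Also $0\le u\le c_\mu$, uniformly in $\delta$. Integration by parts gives
\begin{align*}
\frac d{dt}\int ue^{-W}dx&=-\int Ge^{-W}dx+\int u\,\big(\dv b^\delta-\partial_tW-b^\delta\cdot\nabla W\big)e^{-W}dx\\
&\ge-\int\big(G+cu+c_\mu|r_\delta|\big)e^{-W}dx .
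\end{align*}
By Gronwall's lemma, backwards from $T$, and dominated convergence,
\begin{equation}\label{ubound}
\limsup_{\delta\to0}\int_\I\!\int ue^{-W}dx\,dt\le c\int_\I\!\int(1+|\nabla V|)\,e^{-V-|x|}dx\,dt\le c .
\end{equation}
The last inequality follows from Lemma \ref{lem:area} with $\chi(\rho)=\exp(-\mu\psi(e^{-\Lambda t}\rho))$.

{\bf Third step:} Return to the drift $f$.

Let $\PP^\delta_{t,x}$ be the law obtained by replacing $g_\delta$ with $f$. By Girsanov's theorem, its density with respect to $\mathbb Q^\delta_{t,x}$ has second moment at most $c$. With $M'=2M/\sup\lambda$, the Cauchy--Schwarz and Markov inequalities give
\[
\PP^\delta_{t,x}\Big(\int_t^TG(s,Y_s)\,ds>M'\Big)^2\le\frac{c\,u(t,x)}M .
\]
As $\delta\to0$, the functions $\lambda^\delta$ and $\nabla V^\delta$ remain uniformly bounded and uniformly Lipschitz in $x$. For almost every time they converge to $\lambda$ and $\nabla V$, locally uniformly in $x$. By the stability of It\^o equations with Lipschitz coefficients, the integral above converges in law to $\int_t^T(1+|\nabla V|^2)^{1/2}(s,X^\mu_s)ds$. This exceeds $M'$ whenever the variation of $K^\mu$ on $[t,T]$ exceeds $M$. Hence $q^2\le(c/M)\liminf_{\delta\to0}u$. We conclude by Fatou's lemma and \eqref{ubound}.
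\end{proof}

\section{The sharp condition on the noise}\label{sec:aniso}

In this section $C$ is constant and $\sigma=\sigma(x)$. Points are denoted by $\xi$, and $x$ is now their first coordinate. We write $\LL U=\frac12\tr(aD^2U)+f\cdot\nabla U$; estimates on $\LL U$ are uniform in $t$. If a smooth function $U$ satisfies
\begin{equation}\label{neu}
\la\nabla U(\xi),v\ra\ge0\qquad\text{for all }v\in\NN(C,\xi),
\end{equation}
then the reflection makes a nonpositive contribution to It\^o's formula for $U(X)$.

\subsection{Non-existence in a twisted horn}

We construct a horn whose elliptic cross-sections run through a closed loop of shapes, periodically in $\log x$. For an anisotropic noise, each turn pushes the process towards the tip.

\begin{proof}[Proof of Theorem \ref{thm:C}{\rm(ii)}]
We may assume that $a(0)$ is not balanced. Let $k=1$ if $d=2$, and $k=2$ otherwise. We use orthonormal coordinates $(x,y,z)\in\R\times\R^k\times\R^{d-1-k}$. Let $\alpha$ be the $xx$ entry of $a(0)$ and $A$ its $yy$ block.

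If $d=2$, we can choose the coordinates so that $\alpha>2A>0$. If $d\ge3$, start with a $y$-plane spanned by eigenvectors for $\lambda_{\max}$ and $\lambda_{\min}$. After a small rotation, and a rotation within the $y$-plane, we have $\alpha>0$ and $A=\mathrm{diag}(A_1,A_2)$ with $A_1\ne A_2$. In both cases there is a unit vector $e$ in the $y$-space with $\la a(0)e,e\ra>0$.

{\bf First step:} A loop of ellipses.

We find smooth symmetric $k\times k$ matrices $\Pi(s)>0$ and $D(s)$, with a common period, such that $\Pi'=D\Pi+\Pi D$ and the mean $\bar\beta$ of
\[
\beta(s)=\alpha^{-1}\tr\big(A(2\Id+D(s))\big)
\]
satisfies $\bar\beta<1$. For $k=1$, take $\Pi=1$ and $D=0$. For $k=2$, put $q=\cos\kappa s$, $r=1+\sin\kappa s$, $p=(1+q^2+r^2)^{1/2}$, and
\[
S=\begin{pmatrix}q&r\\r&-q\end{pmatrix},\qquad\Pi=p\,\Id+S,\qquad D=\frac{S'}{2p}.
\]
Since $S^2=(p^2-1)\Id$, we have $\Pi>0$ and $D\Pi+\Pi D=S'+(S^2)'/(2p)=\Pi'$. Moreover $\tr(AD)=(A_1-A_2)q'/(2p)$, and the mean of $q'/p$ is
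\[
-\frac\kappa{2\pi}\int_0^{2\pi}\frac{\sin u}{\sqrt{3+2\sin u}}\,du=c\,\kappa,\qquad c>0 .
\]
So $\bar\beta<1$ if $|\kappa|$ is large and $\kappa$ has the sign of $A_2-A_1$.

{\bf Second step:} The set.

For $x>0$ put $Q(x)=x^4\Pi(\log x)$, $\Gamma(x,y)=\la Q(x)^{-1}y,y\ra$ and $E(x)=\{y:\Gamma(x,y)\le1\}$. Put $E(0)=\{0\}$. For small $\eps$, define
\[
C=\{(x,y,z):\ 0\le x\le\eps,\ y\in E(x),\ |z|\le\eps\}.
\]
This set is compact and is the closure of its interior, and $|y|\lesssim x^2$ on it. The constants below do not depend on $\eps$.

In a unit direction $n$, the support function of $E(x)$ is $x^2\la\Pi(\log x)n,n\ra^{1/2}$. Its second derivative in $x$ is bounded uniformly in $n$. So $(1-t)E(x)+tE(x')$ lies within $ct|x-x'|^2$ of $E((1-t)x+tx')$, and $C$ is uniformly prox-regular by Remark \ref{rem:seg}. Both $e$ and $-e$ are normal at every point with $x=0$. For small $\eps$, $\la ae,e\ra$ has a positive lower bound on $C$.

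{\bf Third step:} A Lyapunov function.

Let $M(x)=(2\Id+D(\log x))/x$. Then $Q'=MQ+QM$, which gives
\begin{equation}\label{tangent}
\partial_x\Gamma+\la My,\nabla_y\Gamma\ra=0 .
\end{equation}
In particular $\partial_x\Gamma=O(1/x)$ on $C\cap\{x>0\}$. Fix $\gamma\in(0,1)$ with $\gamma+\bar\beta<1$, and define $F$ by
\[
F(0)=0,\qquad F'(x)=x^{\gamma-1}\exp\Big(-\int_0^{\log x}(\beta-\bar\beta)\,ds\Big).
\]
The exponential factor is periodic in $\log x$. So $F'$ is comparable to $x^{\gamma-1}$, and $F^{(j+1)}=O(F'/x^j)$. Also
\[
\alpha F''+F'\tr(AM)=\alpha(\gamma+\bar\beta-1)F'/x .
\]
Set
\[
U=F(x)+F'(x)\big(\tfrac12\la M(x)y,y\ra+|y|^2\big).
\]
On $C\cap\{x>0\}$, for small $\eps$, we have $0\le U\lesssim x^\gamma$ and
\begin{gather*}
\partial_xU=F'(1+O(x^2)),\qquad\nabla_yU=F'(My+2y),\\
\partial_x^2U=F''+O(F'),\qquad\partial_x\nabla_yU=O(F'),\qquad D_y^2U=F'M+O(F').
\end{gather*}
By \eqref{tangent}, $\la\nabla U,\nabla\Gamma\ra=F'(4+O(x))>0$ where $\Gamma=1$. Also $\partial_xU>0$ and $\nabla_zU=0$. So $\xi-t\nabla U(\xi)\in C$ for small $t>0$, and \eqref{neu} holds on $C\cap\{x>0\}$. Since $a=a(0)+O(\eps)$ on $C$,
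\[
\LL U=\frac{F'}{2x}\big(\alpha(\gamma+\bar\beta-1)+O(\eps)\big)\le-1
\]
there, for small $\eps$.

{\bf Fourth step:} Conclusion.

Suppose that $X$ is a solution, and let $\theta$ be its hitting time of $\{x=0\}$. If $u_0\notin\{x=0\}$, apply It\^o's formula up to the hitting time of $\{x=\rho\}$ and let $\rho\to0$. This gives $\E[\theta\wedge T]\le U(u_0)\le c\eps^\gamma$, which is less than $T$ for small $\eps$. So $\PP(\theta<T)>0$ for every $u_0\in C$. This contradicts Proposition \ref{prop:nec}.
\end{proof}

\subsection{Existence for a balanced noise}

The ``only if'' part of Theorem \ref{thm:C}(i) follows from Theorem \ref{thm:A}(iii). For $d\ge3$ the ``if'' part follows from Theorem \ref{thm:B}. So let $d=2$, and let $a$ be uniformly elliptic and balanced.

We use the description of planar sets of positive reach by J.~Rataj and L.~Zaj\'\i\v cek \cite[Section 6]{RZ}. Near a non-isolated boundary point, in suitable orthonormal coordinates centred there, $C$ is either the hypograph of a Lipschitz function or a set
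\[
\{(x,y):x\in J,\ g_-(x)\le y\le g_+(x)\},\qquad J=[0,r)\ \text{ or }\ J=(-r,r).
\]
Here $g_-\le g_+$ are Lipschitz, $g_\pm(0)=g'_\pm(0)=0$, and $\pm g_\pm$ are semiconcave, which means that $\pm g_\pm-cx^2$ are concave for some $c$.

In the first case no nearby point is pinched, by Lemma \ref{lem:pinch}. In the second case put $w=g_+-g_-$. Where $w>0$ there is an interior cone. At a zero of $w$, semiconcavity forces $g_+$ and $g_-$ to have a common tangent, and both of its normals are proximal normals. So the nearby pinched points are exactly those with $w(x)=0$. If $w>0$ on $(0,x_0]$, we call
\[
G=\{(x,y):0<x\le x_0,\ g_-(x)\le y\le g_+(x)\}
\]
a \emph{cusp}. The side $x<0$ is treated in the same way after a reflection.

\begin{prop}\label{prop:lyap}
Let $G$ be a cusp. After decreasing $x_0$, there is a smooth function $U$ on a neighbourhood of $G$ such that $U\to+\infty$ as $x\to0$ in $G$, and such that $\LL U\le0$ and \eqref{neu} hold on $G$.
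\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:C}{\rm(i)}]
The set of points which are not pinched is relatively open in $C$ and locally connected. Let $\mathcal D$ be its component containing $u_0$.

A point $\xi\in\overline{\mathcal D}\setminus\mathcal D$ is pinched and not isolated. Consider one side of $\xi$ in $J$. Either this side is a cusp, which is contained in $\mathcal D$ or disjoint from it, or the zeros of $w$ accumulate at $\xi$. In the latter case, the nearby components on this side lie between two zeros of $w$ other than $0$. Each of them stays away from $\xi$, so $\mathcal D$ does not accumulate at $\xi$ from this side. Thus, near $\xi$, $\mathcal D$ consists of one or two cusps. The compact set $\overline{\mathcal D}\setminus\mathcal D$ is therefore discrete, hence finite.

For small $\eps$, let $\mathcal D_\eps$ be obtained from $\mathcal D$ by removing the part $\{x<\eps\}$ of each of these cusps. It is compact, and locally it coincides with $C$ or with a truncated cusp. By semiconcavity and Remark \ref{rem:seg}, it is uniformly prox-regular. It has no pinched point, by Lemma \ref{lem:pinch}. So Theorem \ref{thm:A} gives a solution $X^\eps$ in $\mathcal D_\eps$. Up to its hitting time $\theta_\eps$ of the cuts $\{x=\eps\}$, it solves the problem in $C$. By Proposition \ref{prop:crit} these stopped solutions are consistent. It remains to prove that $\PP(\theta_\eps\le T)\to0$.

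Take $R_0$ larger than the values of $U$ on the part $\{x_0/2\le x\le x_0\}$ of each cusp. Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,R_0]$ and $\chi'=1$ on $[R_0+1,\infty)$. Define $\widetilde U=\chi(U)$ on the cusps and $\widetilde U=0$ elsewhere in $\mathcal D$. Then $\widetilde U\ge0$ is smooth and satisfies \eqref{neu}. Moreover $\LL\widetilde U\le c$, because $\chi''(U)$ vanishes near the tips. By It\^o's formula,
\[
\PP(\theta_\eps\le T)\,\inf_{\{x=\eps\}}\widetilde U\le\widetilde U(u_0)+cT .
\]
The infimum, taken over all the cuts, tends to $+\infty$. This concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lyap}]
We construct a smooth coordinate $Z$ along the cusp, and compose it with a one-dimensional scale function.

Derivatives of $g_\pm$ are right derivatives. They have bounded variation near $0$ and tend to $0$ as $x\downarrow0$. Put $g=(g_++g_-)/2$. The extension of $w$ by zero to $x<0$ is semiconcave, so $0\le w(x+h)\le w(x)+hw'(x)+ch^2$. Taking $x=0$, or $h=-w'(x)/(2c)$, we obtain
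\begin{equation}\label{wbounds}
w\lesssim x^2,\qquad w'^2\lesssim w\qquad\text{near }0 .
\end{equation}

{\bf First step:} Subdivision at the scale of the width.

As in \cite{CK}, starting from a small $x_0$, put $w_j=w(x_j)$ and $x_{j+1}=x_j-w_j$. Then $x_j\downarrow0$, $\sum w_j<\infty$, and $w_{j+1}/w_j\to1$. Let $I_j=[x_{j+2},x_{j-2}]$ and
\[
\eps_j=\sum_{i\ge2}2^{-|i-j|}\big(w_i+\osc_{I_i}g_+'+\osc_{I_i}g_-'\big).
\]
Then $\sum\eps_j<\infty$, $\eps_j\ge w_j$, and $1/2\le\eps_{j+1}/\eps_j\le2$. All estimates below are for large $j$. Put $w_j'=w'(x_j)$ and $p_j=g'(x_j)$. By \eqref{wbounds}, $w_j'^2\lesssim w_j\le\eps_j$. On $I_j$ we therefore have
\begin{equation}\label{block}
g_\pm'=p_j\pm\frac{w_j'}2+O(\eps_j),\qquad
\frac w{w_j}=1+O(|w_j'|+\eps_j),\qquad
\frac{w'}w=\frac{w_j'}{w_j}+O\Big(\frac{\eps_j}{w_j}\Big).
\end{equation}

{\bf Second step:} The coordinate $Z$.

Put $\tau_j=(1,p_j)$, $\nu_j=(-p_j,1)$, $J_j=1+p_j^2$, $\kappa_j=w_j'/(J_j^2w_j)$, and
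\[
\ell_j=y-g(x_j)-p_j(x-x_j),\qquad Z_j=x+\frac{p_j}{J_j}\ell_j+\frac{\kappa_j}2\ell_j^2 .
\]
Then $\nabla Z_j=\tau_j/J_j+\kappa_j\ell_j\nu_j$ and $D^2Z_j=\kappa_j\nu_j\otimes\nu_j$.

Let $G_j=G\cap\{x_{j+1}\le x\le x_j\}$. On $G_j$ we have $\ell_j=O(w_j)$ and $\ell_{j+1}-\ell_j=O(\eps_jw_j)$. Also $p_{j+1}-p_j=O(\eps_j)$ and $\kappa_{j+1}-\kappa_j=O(\eps_j/w_j)$, by \eqref{block}. Hence
\[
D^l(Z_{j+1}-Z_j)=O(\eps_jw_j^{1-l})\qquad\text{on }G_j,\quad l=0,1,2 .
\]
Let $\chi_j(x)\ge0$ be a smooth partition of unity near $0^+$, with $\chi_j$ supported in $[x_{j+1},x_{j-1}]$ and $\chi_j^{(l)}=O(w_j^{-l})$. Define
\[
Z^0=\sum_j\chi_jZ_j,\qquad R=\sum_j\chi_j\frac{\eps_j}{w_j}\ell_j^2 .
\]
On $G_j$, both $D^l(Z^0-Z_j)$ and $D^lR$ are $O(\eps_jw_j^{1-l})$ for $l=0,1,2$.

At a point of $G_j$ with $y=g_\pm(x)$, the normal cone is generated by vectors
\[
v=\pm\nu_j-(w_j'/2,0)+O(\eps_j),
\]
and $\ell_j=\pm\frac12w_j(1+O(|w_j'|+\eps_j))$. So $\kappa_j\ell_j=\pm w_j'/(2J_j^2)+O(\eps_j)$, and
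\[
\la\nabla Z^0,v\ra=-\frac{w_j'}{2J_j}+\frac{w_j'}{2J_j}+O(\eps_j)=O(\eps_j).
\]
At the same point, $\partial_yR=\pm(1+o(1))\sum_i\chi_i\eps_i$, $\partial_xR=O(\eps_j)$, and $v=(0,\pm1)+o(1)$. Hence $\la\nabla R,v\ra\ge\eps_j/4$. For a large constant $c_2$, the function $Z=Z^0-c_2R$ thus satisfies
\begin{equation}\label{Zneu}
\la\nabla Z(\xi),v\ra\le0\qquad\text{for }\xi\in G_j,\ v\in\NN(C,\xi).
\end{equation}
On $G_j$ we also have
\begin{equation}\label{Zest}
Z=x+o(w_j),\quad\nabla Z=\frac{\tau_j}{J_j}+O(|w_j'|+\eps_j),\quad
D^2Z=\kappa_j\nu_j\otimes\nu_j+O\Big(\frac{\eps_j}{w_j}\Big).
\end{equation}

{\bf Third step:} The drift of $Z$.

Let $\Theta(x,p)=\la a\nu,\nu\ra/\la a\tau,\tau\ra$, where $\nu=(-p,1)$, $\tau=(1,p)$, and $a$ is evaluated at $(x,g(x))$. This function is Lipschitz. Since $a$ is balanced, $\Theta\ge1/2$. Put $\beta_j=\Theta(x_j,p_j)w_j'/w_j$. From \eqref{Zest} and $w_j'^2\lesssim w_j\le\eps_j$ we get
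\begin{equation}\label{ratio}
\frac{2\LL Z}{\la a\nabla Z,\nabla Z\ra}=\beta_j+O\Big(\frac{\eps_j}{w_j}\Big)\qquad\text{on }G_j .
\end{equation}

The slope $g'$ need not be Lipschitz, but it is close to a Lipschitz function. Indeed, the semiconcavity of $\pm g_\pm$ gives
\[
|g'(x)-g'(x')|\le c|x-x'|+|w'(x)|+|w'(x')| .
\]
So $p(x)=\inf_{x'}\big(g'(x')+|w'(x')|+c|x-x'|\big)$ is Lipschitz and satisfies $|p-g'|\le|w'|$. The function $\vartheta(x)=\Theta(x,p(x))$ is then Lipschitz and at least $1/2$. By \eqref{block},
\begin{equation}\label{theta}
\vartheta\,w'/w=\beta_j+O(\eps_j/w_j)\qquad\text{on }I_j .
\end{equation}
In particular $\beta_i=\beta_j+O(\eps_j/w_j)$ for $|i-j|\le2$.

Define the smooth function $\beta=\sum_j\chi_j(\beta_j-c_3\eps_j/w_j)$. On $G_j$ we have $Z\in[x_{j+2},x_{j-1}]$. So, if $c_3$ is large, \eqref{ratio} gives
\begin{equation}\label{Zdrift}
2\LL Z\ge\beta(Z)\,\la a\nabla Z,\nabla Z\ra\qquad\text{near the tip}.
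\end{equation}
By \eqref{theta}, the integral of $|\beta-\vartheta w'/w|$ over $[x_{j+1},x_j]$ is $O(\eps_j)$. So $\beta-\vartheta w'/w$ is integrable near $0$.

{\bf Fourth step:} The scale function.

For a small $s_1>0$, put
\[
F(s)=\int_s^{s_1}\exp\Big(\int_u^{s_1}\beta\Big)\,du,\qquad U=F(Z).
\]
Then $F'<0$ and $F''=-\beta F'$. Near the tip, \eqref{Zneu} gives \eqref{neu}, and \eqref{Zdrift} gives $\LL U\le0$. It remains to prove that $F(0^+)=+\infty$. Equivalently, we must show that $e^{W}$ is not integrable near $0$, where $W(s)=\int_s^{s_1}\vartheta w'/w$.

Put $h=-\log w\ge0$. Integration by parts gives
\[
W(s)=\vartheta(s)h(s)-\vartheta(s_1)h(s_1)+\int_s^{s_1}\vartheta'h ,
\]
and therefore
\begin{equation}\label{last}
\tfrac12h(s)\le W(s)+c+c\int_s^{s_1}h .
\end{equation}
Suppose that $e^W$ is integrable. Then so is the positive part of $W$. Gronwall's lemma, applied to $s\mapsto\int_s^{s_1}h$, shows that $h$ is integrable. Now \eqref{last} and \eqref{wbounds} give $e^{W(s)}\gtrsim w(s)^{-1/2}\gtrsim1/s$, a contradiction.
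\end{proof}

\section{Examples with particular set-valued maps}\label{sec:ex}

\noindent{\bf Sets with a uniform cone condition.}
Let $C$ be Hausdorff continuous with $\eta$-prox-regular values. The weaker of the two cone conditions in \cite{GKV} is $(\mathsf H_4)$: there are $r_0,L>0$ such that, for every $x\in\partial C(t)$, the set $C(t)$ contains the convex hull of $x$ and of an open ball of radius $2r_0$ centred within $Lr_0$ of $x$. It is implied by the admissibility of \cite{BV}; see \cite[Sections 3 and 4]{GKV}.

Shrinking this cone, we see that for $l\le r_0$ every point of $C(t)$ lies within $(L+1)l$ of the centre of a closed ball of radius $l$ contained in $C(t)$. By Lemma \ref{lem:geo} and uniform continuity, the concentric ball of radius $l/2$ stays in the set during a fixed time. For small $l$, this gives (U) with $\mathcal R=[0,\infty)$, and no point is pinched. So Theorem \ref{thm:A} contains both well-posedness theorems of \cite{BV}, with all moments and without their regularity assumption.

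\gb{\bf Touching obstacles.}
Let $C(t)$ be the complement of finitely many pairwise disjoint open balls, with centres $z_i+\gamma(t)$ and radii $r_i(t)\ge\eta$. The balls may touch. Suppose that $\gamma$ is Lipschitz and that the $r_i$ are continuous and nonincreasing. Then (H) holds, and (F) holds with $b=\gamma'(t)$. The pinched points are the contact points. If there is one, the cone conditions of \cite{BV,GKV} fail. For isotropic noise, Theorem \ref{thm:B} gives a unique solution from every other initial point.

\gb{\bf A collapsing set.}
Take $d=1$, $\sigma=1$, $T=2$ and $C(t)=[0,|1-t|]$. Every solution would be at a pinched point at time $1$, so there is none, by Theorem \ref{thm:A}(iii). Hence (F) cannot be replaced by Lipschitz continuity in Theorem \ref{thm:B}. We do not claim that (F) or (U) is the weakest possible assumption of its kind.

\gb{\bf A real Brownian motion.}
Let $d\ge2$ and $m=1$, as in the statements of \cite{BV}, and let $\sigma=\sigma(x)$ be not identically zero. Then $a$ has rank one at some point, so it is not balanced there. By Theorem \ref{thm:C}(ii), admissibility cannot simply be deleted from those statements, even for a constant compact set and an interior initial point.

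\end{document}
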